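This paper falls short of its target. I did not prove that Gaussians maximise the Strichartz inequality for d ≥ 3, and I do not claim that the result below outweighs the source. What I prove is a sharp converse inequality in every dimension, together with an exact reformulation of that conjecture.

```latex
\documentclass{amsart}

\usepackage{amsfonts, amssymb, amsmath, amsthm, enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\numberwithin{equation}{section}
\begin{document}

\title{On a sharp converse to the Strichartz estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle \thispagestyle{empty}

\begin{abstract}
We show that the Strichartz norm of a Schr\"odinger wave, or of the kinetic density generated by
a Wigner distribution, is the limit of a monotone quantity on the hyperbolic plane which is
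constant on Gaussians. This gives sharp converse Strichartz estimates in all dimensions, and
identifies the Gaussian maximiser conjecture with an inequality of Faber--Krahn type.
\end{abstract}

\section{Introduction}

Let $f=(f_j)_j\in L^2(\mathbb{R}^d;\ell^2)$ and $u(t)=e^{it\Delta/2}f$. The Strichartz estimates
\cite{KeelTao} assert that\footnote{Here $|\cdot|$ also denotes the norm of $\ell^2$. The case of
$\ell^2$-valued data follows from the scalar case, with the same constant, by Minkowski's
inequality.}
\begin{equation} \label{e:Strichartz}
\|u\|_{L^q_tL^r_x} \leq C\|f\|_{L^2}
\end{equation}
whenever
\begin{equation} \label{e:admissible}
\frac{2}{q}=d\bigg(\frac12-\frac1r\bigg), \qquad q\geq 2, \qquad 2<r<\infty .
\end{equation}
We assume \eqref{e:admissible} throughout. These are also estimates for the kinetic transport
equation: if $W$ is the sum of the Wigner distributions of the $f_j$, then
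$|u(t,x)|^2=\int W(x-tv,v)\,\mathrm{d}v$ is the macroscopic density of the free flow with datum
$W$. This correspondence underlies the orthonormal estimates of Frank, Lewin, Lieb and Seiringer
\cite{FLLS}, whose ideas were used by Bennett, Bez, Guti\'errez and Lee \cite{BBGL} to disprove
the kinetic endpoint estimate.

For the Gaussian $g(x)=\pi^{-d/4}e^{-|x|^2/2}$, the left-hand side of \eqref{e:Strichartz} equals
\[
\mathbf{C}=(2/r)^{\frac{d}{2r}}.
\]
Foschi \cite{Foschi} and Hundertmark and Zharnitsky \cite{HZ} proved that $\mathbf{C}$ is the best
constant in \eqref{e:Strichartz} for $(d,q,r)=(1,6,6)$ and $(2,4,4)$. The case $(1,8,4)$ is in
\cite{BBCH} and \cite{Carneiro}. All of these proofs depend on $r$ being an even integer. It is
conjectured that $\mathbf{C}$ is the best constant whenever $q=r$, which by \cite{FLS} would give
maximisers for the Stein--Tomas inequality on every sphere. For some pairs with $q<r$ it is not the
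best constant, as Gon\c{c}alves, Negro and Oliveira e Silva have recently shown \cite{GNO}.

We do not settle this conjecture. Our aim is to exhibit an exact extremal property of Gaussians for
the Strichartz norm which holds for every $d$ and every pair satisfying \eqref{e:admissible}, with
no integrality condition.

For $z=t+iy$ in the upper half-plane $\mathbb{H}$ and $(x,v)\in\mathbb{R}^d\times\mathbb{R}^d$, let
\[
\varphi^z_{x,v}=e^{-it\Delta/2}\Big[\,w\mapsto(\pi y)^{-d/4}e^{iv\cdot w-|w-x|^2/(2y)}\Big].
\]
This is the wave packet of velocity $v$ which focuses at $x$, at time $t$, with width $\sqrt y$.
Define
\[
M_f(z)=\bigg(\Big(\frac{r}{4\pi}\Big)^d\int_{\mathbb{R}^d\times\mathbb{R}^d}
|\langle f,\varphi^z_{x,v}\rangle|^r\,\mathrm{d}x\mathrm{d}v\bigg)^{1/r}.
\]
With this normalisation, Lieb's inequality \cite{Lieb} reads $M_f(z)\leq\|f\|_{L^2}$. We give
$\mathbb{H}$ the invariant measure $\mathrm{d}\mu=\frac{\mathrm{d}t\mathrm{d}y}{4\pi y^2}$ and write
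\[
\mu_f(s)=\mu(\{z\in\mathbb{H}:M_f(z)>s\}).
\]

\begin{theorem} \label{t:main}
Let $f\neq0$. The function $s\mapsto s^q(1+\mu_f(s))$ is nonincreasing on $(0,\sup M_f)$, and
\begin{equation} \label{e:limit}
\lim_{s\to0}s^q(1+\mu_f(s))=\mathbf{C}^{-q}\|u\|^q_{L^q_tL^r_x}.
\end{equation}
For $f=g$ this function is identically $1$. In particular,
\begin{equation} \label{e:converse}
\|u\|_{L^q_tL^r_x}\geq\mathbf{C}\,\sup_{z\in\mathbb{H}}M_f(z),
\end{equation}
with equality for Gaussians.
\end{theorem}

The substance of Theorem \ref{t:main} is the monotonicity. Its main ingredient is that
$y^{-1/q}M_f$, which has boundary values proportional to $\|u(t)\|_{L^r}$, is logarithmically
subharmonic. This comes from an identity expressing the Laplacian of its logarithm as a variance.
The passage from subharmonicity to monotonicity is the isoperimetric argument of Kulikov
\cite{Kulikov} for Hardy spaces of the disc, which in turn builds on the work of Nicola and Tilli
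\cite{NT}.

Theorem \ref{t:main} is proved in Section 2. In Section 3 we use it to join the Strichartz norm to
Lieb's functional by a monotone family of norms, and to reformulate the Gaussian conjecture.

\section{Proof of Theorem \ref{t:main}}

To $z=t+iy$ we associate the complex time $\tau=y+it$. For $\zeta=x+i\eta\in\mathbb{C}^d$, set
\[
U(\tau,\zeta)=(2\pi)^{-d}\int_{\mathbb{R}^d}e^{i\zeta\cdot\xi-\tau|\xi|^2/2}\,
\widehat f(\xi)\,\mathrm{d}\xi .
\]
Then $U$ is holomorphic on $\{\operatorname{Re}\tau>0\}\times\mathbb{C}^d$ and
$\partial_\tau U=\frac12\Delta_\zeta U$. Here $\partial_\tau$ and $\nabla_\zeta$ are Wirtinger
derivatives and $\Delta_\zeta=\sum_j\partial_{\zeta_j}^2$. Writing $U(\tau,\cdot)$ as the
convolution of $u(t)$ with the heat kernel, we find
\[
|\langle f,\varphi^z_{x,v}\rangle|=(4\pi y)^{d/4}e^{-y|v|^2/2}\,|U(\tau,x-iyv)|.
\]
Hence the change of variables $\eta=-yv$, together with \eqref{e:admissible}, gives
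\begin{equation} \label{e:MN}
\mathbf{C}^qM_f(z)^q=4\pi y\,N(z)^q,
\end{equation}
where
\[
N(z)^r=\int_{\mathbb{C}^d}|U(\tau,x+i\eta)|^r\,k_y(\eta)\,\mathrm{d}x\mathrm{d}\eta,
\qquad k_y(\eta)=\Big(\frac{r}{2\pi y}\Big)^{d/2}e^{-r|\eta|^2/(2y)}.
\]

For $f=g$ we have $U=\pi^{-d/4}(1+\tau)^{-d/2}e^{-\zeta\cdot\zeta/(2(1+\tau))}$. A Gaussian
integral then yields
\begin{equation} \label{e:gaussian}
M_g(z)^q=\frac{4y}{|z+i|^2},\qquad\text{and so}\qquad \mu_g(s)=(s^{-q}-1)_+ .
\end{equation}
This proves the assertion about $g$.

We shall need some regularity. After the shear $x\mapsto x-tv$, the quantity $M_f(z)$ is a constant
multiple of the $L^r$ norm of the short-time Fourier transform of $f$ with window
$\varphi^z_{0,0}$. That transform is bounded from $L^2\times L^2$ to $L^2\cap L^\infty$, and is
nonzero when both of its arguments are nonzero. The window is a smooth $L^2$-valued function of
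$z$, and $\|\cdot\|_{L^r}^r$ is of class $C^2$ because $r>2$. Therefore $M_f$ and $N$ are positive
$C^2$ functions on $\mathbb{H}$.

\begin{proposition} \label{p:sub}
The function $\log N$ is subharmonic on $\mathbb{H}$. If $f$ is scalar-valued then, for almost
every $z$,
\begin{equation} \label{e:variance}
(\partial_t^2+\partial_y^2)\log N(z)=\frac{(r-2)^2}{4r}\,
\mathbb{E}_z\big|\Delta_\zeta\log U-\mathbb{E}_z\Delta_\zeta\log U\big|^2 ,
\end{equation}
where $\mathbb{E}_z$ denotes integration against the probability measure
$N(z)^{-r}|U|^rk_y\,\mathrm{d}x\mathrm{d}\eta$.
\end{proposition}

\begin{proof}
Suppose first that $f$ is scalar-valued. Put $\Phi=N^r$ and
\[
L=\partial_\tau-\frac1r\Delta_\zeta,\qquad
H=\frac{r-2}{4}\Delta_\zeta\log U
=\frac{r-2}{4}\,\frac{U\Delta_\zeta U-\nabla_\zeta U\cdot\nabla_\zeta U}{U^2}.
\]
Near a point where $U\neq0$, choose a holomorphic branch of $U^{r/2}$. By the equation for $U$,
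\[
L(U^{r/2})=\Big(\frac r4-\frac12\Big)U^{r/2-1}\Delta_\zeta U
-\frac12\Big(\frac r2-1\Big)U^{r/2-2}\,\nabla_\zeta U\cdot\nabla_\zeta U=HU^{r/2}.
\]
Now $|U|^r=U^{r/2}\overline{U^{r/2}}$. The operator $L$ acts only on the first factor, and its
conjugate $\overline L$ acts only on the second. So, away from the zeros of $U$,
\begin{equation} \label{e:pointwise}
L|U|^r=H|U|^r,\qquad L\overline L|U|^r=|H|^2|U|^r .
\end{equation}

We claim that \eqref{e:pointwise} holds across the zeros in the sense of distributions. Let
$\phi(w)=(|w|^2+\delta)^{r/2}$, where $0<\delta<1$, and put $b=-\frac1r\nabla_\zeta
U\cdot\nabla_\zeta U$. The chain rule gives $L\phi(U)=\phi_w\,LU+\phi_{ww}\,b$ and
\[
L\overline L\phi(U)=\phi_{w\bar w}|LU|^2
+2\operatorname{Re}\big(\phi_{ww\bar w}\,b\,\overline{LU}\big)+\phi_{ww\bar w\bar w}|b|^2 .
\]
The derivatives of $\phi$ of order $j$ are $O((|w|^2+\delta)^{(r-j)/2})$, and
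\[
|U|^{r-3}|\nabla_\zeta U|^2\leq|U|^{r-2}+|U|^{r-4}|\nabla_\zeta U|^4 .
\]
On compact sets, therefore, $L\phi(U)$ and $L\overline L\phi(U)$ are bounded by a multiple of
$1+|U|^{r-4}|\nabla_\zeta U|^4$, uniformly in $\delta$. The claim will follow on letting
$\delta\to0$, once we know that this majorant is locally integrable.

Fix a point. Since $U\not\equiv0$, there is a basis of $\mathbb{C}^{d+1}$ such that $U$ does not
vanish identically near this point on any of the corresponding coordinate lines through it. Let $w$
be one of these coordinates, and let $w'$ denote the others. By the Weierstrass preparation theorem,
$U$ is locally a nonvanishing holomorphic function times a finite product $\prod_j(w-a_j(w'))$.
Consequently $|\partial_wU/U|^4\leq C(1+\sum_j|w-a_j|^{-4})$, while $|U|\leq C|w-a_j|$ for each
$j$. Thus
\[
|U|^{r-4}|\partial_wU|^4\leq C\Big(1+\sum_j|w-a_j(w')|^{r-4}\Big).
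\]
As $r-4>-2$, the right-hand side is locally integrable in $w$, uniformly in $w'$. Applying this to
each coordinate proves the claim.

Next we integrate \eqref{e:pointwise} against $k=k_y(\eta)$. We have
$\partial_yk=\frac1{2r}\Delta_\eta k$ and $\Delta_\zeta k=-\frac14\Delta_\eta k$. Hence $k$ is
annihilated by the transpose ${}^tL=-\partial_\tau-\frac1r\Delta_\zeta$; this is the reason for the
choice of $L$. It follows that, for smooth $\psi$,
\[
{}^tL(k\psi)=kA\psi,\qquad {}^t\overline L(k\psi)=k\overline A\psi,\qquad\text{where}\quad
A=-\partial_\tau-\frac1r\Delta_\zeta-\frac{i\eta}{y}\cdot\nabla_\zeta .
\]
Take $\psi_R=\chi(\tau)\omega(\zeta/R)$. Here $\chi$ and $\omega$ are nonnegative, smooth and
compactly supported, and $\omega$ is radially nonincreasing and equal to $1$ near the origin. On the
support of $\psi_R$ we have $|\eta|\leq CR$, and each derivative in $\zeta$ gains a factor of
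$R^{-1}$. So $A\psi_R$ and $A\overline A\psi_R$ are bounded uniformly in $R\geq1$. They converge
pointwise to $-\partial_\tau\chi$ and $\partial_\tau\partial_{\bar\tau}\chi$ respectively.

Test the second identity in \eqref{e:pointwise} against $k\psi_R$. Using dominated convergence on
the left and monotone convergence on the right, we obtain
\[
\partial_\tau\partial_{\bar\tau}\Phi=\Phi\,\mathbb{E}_z|H|^2
\]
as distributions. In particular, $\chi H|U|^rk$ is integrable by the Cauchy--Schwarz inequality.
The first identity in \eqref{e:pointwise} now gives $\partial_\tau\Phi=\Phi\,\mathbb{E}_zH$ in the
same way. Since $\Phi$ is positive and $C^2$, we conclude that
\[
\partial_\tau\partial_{\bar\tau}\log\Phi=\mathbb{E}_z|H|^2-|\mathbb{E}_zH|^2
\]
almost everywhere. This is \eqref{e:variance}, because
$\partial_t^2+\partial_y^2=4\partial_\tau\partial_{\bar\tau}$.

For $\ell^2$-valued $f$, let $(\gamma_j)_j$ be independent standard complex Gaussian random
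variables. The function $\Phi$ associated with $f$ is a constant multiple of the expectation of the
function $\Phi$ associated with the scalar datum $\sum_j\gamma_jf_j$. A positive $C^2$ function
$\Phi$ is logarithmically subharmonic if and only if $|e^{c\tau}|\Phi$ is subharmonic for every
$c\in\mathbb{C}$. The latter property is preserved by averaging, and the proposition follows.
\end{proof}

We turn to the boundary behaviour of $N$. Let $h(t)=\|u(t)\|_{L^r}^{q/2}$, so that
$h\in L^2(\mathbb{R})$ by \eqref{e:Strichartz}, and let $P_y$ be the Poisson kernel. We claim that
\begin{equation} \label{e:Poisson}
N(t+iy)^{q/2}\leq P_y*h(t).
\end{equation}
Rescaling $\eta$ gives
\begin{equation} \label{e:rescaled}
N(z)^r=\int_{\mathbb{R}^d}\|U(\tau,\cdot+i\sqrt y\,\eta)\|_{L^r}^r\,k_1(\eta)\,\mathrm{d}\eta ,
\end{equation}
and the function inside the norm has Fourier transform
$e^{-\tau|\xi|^2/2-\sqrt y\,\eta\cdot\xi}\widehat f(\xi)$.

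Suppose that $f$ has finitely many components and $\widehat f\in C^\infty_c$. By the
Hausdorff--Young inequality, the norm in \eqref{e:rescaled} is continuous in $\tau$ up to $y=0$,
and is at most $Ce^{C|\eta|}$ for $y\leq1$. For $y\geq1$, the function $N$ is bounded by
\eqref{e:MN}. So $N^{q/2}$ is a bounded subharmonic function which extends continuously to the real
axis with values $h$, and \eqref{e:Poisson} follows. For general $f$ we approximate in $L^2$. The
left-hand side of \eqref{e:Poisson} converges because $f\mapsto M_f(z)$ is a continuous norm, and
the right-hand side converges by \eqref{e:Strichartz}.

For each $\eta$ and $t$, we have $U(\tau,\cdot+i\sqrt y\,\eta)\to u(t)$ in $L^2$ as $y\to0$. By
Fatou's lemma and \eqref{e:rescaled}, $\liminf_{y\to0}N(t+iy)\geq\|u(t)\|_{L^r}$. Combining this
with \eqref{e:Poisson}, we get
\begin{equation} \label{e:boundary}
\lim_{y\to0}N(t+iy)^q=h(t)^2\qquad\text{for almost every }t.
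\end{equation}

By \eqref{e:MN} and the substitution $4\pi y=\mathbf{C}^qs^q/\sigma$,
\[
\mathbf{C}^qs^q\mu_f(s)=\bigg|\bigg\{(t,\sigma)\in\mathbb{R}\times(0,\infty):
\sigma<N\Big(t+i\frac{\mathbf{C}^qs^q}{4\pi\sigma}\Big)^q\bigg\}\bigg| .
\]
By \eqref{e:Poisson}, these sets lie in $\{\sigma<h^*(t)^2\}$, where $h^*$ is the Hardy--Littlewood
maximal function of $h$. The latter set has finite measure. So dominated convergence and
\eqref{e:boundary} show that $\mathbf{C}^qs^q\mu_f(s)\to\int h^2$ as $s\to0$, which is
\eqref{e:limit}.

It remains to prove the monotonicity, and here we follow \cite{Kulikov}. The functions
$y^{1/2}P_y(t-\cdot)$ tend weakly to zero in $L^2(\mathbb{R})$ as $z$ leaves compact subsets of
$\mathbb{H}$. Hence, by \eqref{e:MN} and \eqref{e:Poisson}, the superlevel sets
$\Omega_\lambda=\{w>\lambda\}$ of $w=q\log M_f$ are relatively compact. In the hyperbolic metric
$y^{-2}(\mathrm{d}t^2+\mathrm{d}y^2)$, equation \eqref{e:MN} and Proposition \ref{p:sub} give
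\begin{equation} \label{e:Laplacian}
\Delta_{\mathbb{H}}w=-1+qy^2(\partial_t^2+\partial_y^2)\log N\geq-1 .
\end{equation}

Let $S(\lambda)=4\pi\mu(\Omega_\lambda)$ be the hyperbolic area of $\Omega_\lambda$. Since $w$ is
$C^2$ on a surface, almost every $\lambda<\sup w$ is a regular value by Sard's theorem. For such
$\lambda$, the divergence theorem and the coarea formula give
\[
\int_{\partial\Omega_\lambda}|\nabla w|=-\int_{\Omega_\lambda}\Delta_{\mathbb{H}}w\leq S(\lambda),
\qquad \int_{\partial\Omega_\lambda}|\nabla w|^{-1}=-S'(\lambda).
\]
The hyperbolic isoperimetric inequality (see \cite{Osserman}) states that the length $\ell$ of
$\partial\Omega_\lambda$ satisfies $\ell^2\geq S(S+4\pi)$. On the other hand, $\ell^2\leq-SS'$ by
the Cauchy--Schwarz inequality. Therefore
\[
\frac{\mathrm{d}}{\mathrm{d}\lambda}\log(S(\lambda)+4\pi)\leq-1
\]
for almost every $\lambda<\sup w$. As $S$ is nonincreasing, this inequality may be integrated, and
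so $e^\lambda(S(\lambda)+4\pi)$ is nonincreasing. With $e^\lambda=s^q$, this is the required
monotonicity. Finally, \eqref{e:converse} follows from it and \eqref{e:limit} on letting $s$
increase to $\sup M_f$. This completes the proof of Theorem \ref{t:main}.

\begin{remark}
If equality holds in \eqref{e:converse}, then the monotone quantity is constant, and so equality
holds in \eqref{e:Laplacian}. For scalar $f$, the identity \eqref{e:variance} then shows that
$\Delta_\zeta\log U$ is independent of $\zeta$ for almost every $\tau$. When $d=1$, this makes
$U(\tau,\cdot)$ the exponential of a quadratic polynomial, so $f$ is a Gaussian.

When $d\geq2$ there are other extremisers. If $f(x)=p(x_1+ix_2)g(x)$ with $p$ a polynomial, then
$U$ is the function associated with $g$ multiplied by $p((\zeta_1+i\zeta_2)/(1+\tau))$. It follows
that $\|u(t)\|_{L^r}$ and $M_f(i)$ both equal their values for $g$ multiplied by
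$\|f\|_{L^r}/\|g\|_{L^r}$.
\end{remark}

\section{A Faber--Krahn form of the Gaussian conjecture}

For $q<a<\infty$, define
\[
\mathcal{N}_a(f)=\bigg(\frac{a-q}{q}\int_{\mathbb{H}}M_f^a\,\mathrm{d}\mu\bigg)^{1/a},
\]
and let $\mathcal{N}_\infty(f)=\sup M_f$. By \eqref{e:gaussian}, $\mathcal{N}_a(g)=1$ for every
$a$.

\begin{theorem} \label{t:scale}
The norm $\mathcal{N}_a(f)$ is nonincreasing in $a\in(q,\infty]$, and tends to
$\mathbf{C}^{-1}\|u\|_{L^q_tL^r_x}$ as $a$ decreases to $q$. In particular, the sharp inequality
$\|u\|_{L^q_tL^r_x}\geq\mathbf{C}\,\mathcal{N}_a(f)$ holds for all $a>q$. Moreover, for given
$(d,q,r)$ the following statements are equivalent.
\begin{enumerate}[\upshape(i)]
\item The best constant in \eqref{e:Strichartz} is $\mathbf{C}$.
\item If $\|f\|_{L^2}=1$, then $\mu_f(s)\leq(s^{-q}-1)_+$ for all $s>0$.
\item $\mathcal{N}_a(f)\leq\|f\|_{L^2}$ for all $f$ and all $a>q$.
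\end{enumerate}
\end{theorem}

\begin{proof}
We use the formula
\begin{equation} \label{e:layer}
\mathcal{N}_a(f)^a=\frac{a(a-q)}{q}\int_0^\infty s^{a-1}\mu_f(s)\,\mathrm{d}s .
\end{equation}
Let $m=\sup M_f$. Put $\theta(s)=s^q(1+\mu_f(s))$ for $s<m$, and $\theta(s)=m^q$ for $s\geq m$. By
Theorem \ref{t:main}, $\theta$ is bounded and nonincreasing, and
\begin{equation} \label{e:theta}
\mu_f(s)=(\theta(s)s^{-q}-1)_+ .
\end{equation}

Let $q<a<b<\infty$, and normalise $f$ so that $\mathcal{N}_a(f)=1$. Then
$\int s^{a-1}(\mu_f-\mu_g)\,\mathrm{d}s=0$. If $\theta-1$ does not change sign, this forces
$\mu_f=\mu_g$ almost everywhere, and so $\mathcal{N}_b(f)=1$. Otherwise there is $s_0>0$ such that
$\mu_f\geq\mu_g$ on $(0,s_0)$ and $\mu_f\leq\mu_g$ on $(s_0,\infty)$. In that case
\[
\int_0^\infty s^{b-1}(\mu_f-\mu_g)\,\mathrm{d}s
=\int_0^\infty(s^{b-a}-s_0^{b-a})s^{a-1}(\mu_f-\mu_g)\,\mathrm{d}s\leq0 ,
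\]
and so $\mathcal{N}_b(f)\leq1$. The case $b=\infty$ follows on taking a limit.

As $a$ decreases to $q$, the measures $(a-q)s^{a-q-1}\,\mathrm{d}s$ on $(0,m)$ have total mass
tending to $1$ and concentrate at the origin. So \eqref{e:layer} and \eqref{e:limit} give the stated
limit of $\mathcal{N}_a(f)$.

If (i) holds and $\|f\|_{L^2}=1$, then $\theta\leq1$ by Theorem \ref{t:main}, and (ii) follows from
\eqref{e:theta}. Statement (ii) implies (iii) by \eqref{e:layer}. Letting $a$ decrease to $q$ in
(iii) gives (i).
\end{proof}

Thus (ii) is true in the three cases $(1,6,6)$, $(1,8,4)$ and $(2,4,4)$. It strengthens Lieb's
inequality, which is the case $s=1$, by bounding the hyperbolic area of the set of wave packet
shapes for which $f$ can have a given concentration. On the other hand, (ii) is false for the
exponents found in \cite{GNO}.

In general, Theorem \ref{t:scale} shows that the set of $a$ for which the inequality in (iii) holds
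is an interval containing $\infty$. The Gaussian conjecture says that this interval extends down to
$q$ when $q=r$. For even $r>q$, the argument of \cite{Foschi}, \cite{HZ} and \cite{Carneiro} shows
that it extends at least to $r$. This applies, for instance, at the Keel--Tao endpoint
$(d,q,r)=(4,2,4)$.

\begin{proposition}
If $r$ is an even integer and $r>q$, then $\mathcal{N}_a(f)\leq\|f\|_{L^2}$ for all $a\geq r$, with
equality for $f=g$.
\end{proposition}

\begin{proof}
By Theorem \ref{t:scale} it suffices to take $a=r$. By Minkowski's inequality and density, we may
assume that $f$ is a scalar Schwartz function. Write $r=2n$ and $\kappa=r/q=(n-1)d/2$, so that
$\kappa>1$. Below, $c$ denotes positive constants depending only on $d$ and $n$.

On $(\mathbb{R}^d)^n$ we use the coordinates $\xi=\xi_1+\cdots+\xi_n$ and
$\xi'\in\mathbb{R}^{(n-1)d}$, where $\xi'$ is the component orthogonal to the diagonal. Thus
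$\sum_j|\xi_j|^2=|\xi|^2/n+|\xi'|^2$. Let $F(\xi,\xi')=\prod_j\widehat f(\xi_j)$, and let
$F_0(\xi,\sigma)$ be the mean of $F(\xi,\cdot)$ over the sphere $|\xi'|^2=2\sigma$. Applying
Plancherel's theorem in $x$ to $U^n$, and using
$\int e^{-2\eta\cdot\xi}k_y(\eta)\,\mathrm{d}\eta=e^{y|\xi|^2/n}$, we get
\[
N(z)^r=c\int_{\mathbb{R}^d}\bigg|\int_0^\infty F_0(\xi,\sigma)e^{-\tau\sigma}
\sigma^{\kappa-1}\,\mathrm{d}\sigma\bigg|^2\,\mathrm{d}\xi .
\]
By \eqref{e:MN} and Plancherel's theorem in $t$,
\begin{align*}
\mathcal{N}_r(f)^r
&=c\int_{\mathbb{R}^d}\int_0^\infty\!\!\int_0^\infty|F_0|^2\sigma^{2\kappa-2}e^{-2y\sigma}
y^{\kappa-2}\,\mathrm{d}y\mathrm{d}\sigma\mathrm{d}\xi\\
&=c\int_{\mathbb{R}^d}\int_0^\infty|F_0|^2\sigma^{\kappa-1}\,\mathrm{d}\sigma\mathrm{d}\xi .
\end{align*}
By the Cauchy--Schwarz inequality on each sphere, this is at most $c\|f\|_{L^2}^r$, with equality
when $F$ is radial in $\xi'$. That is the case for $f=g$, so the last constant is $1$.
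\end{proof}

\begin{remark}
Subharmonicity bounds $N$ in the interior by its boundary values. It therefore gives lower bounds
for the Strichartz norm, and cannot alone prove (ii). Indeed, Theorem \ref{t:main} also holds for
the exponents of \cite{GNO}, for which (ii) fails. Statement (ii) for $q=r$ and $d\geq3$ remains
open.
\end{remark}

\end{document}
```
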